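\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Ba}{\mathbf{a}}
\newcommand{\Pro}{\mathcal{P}}

\begin{document}
\title[The Karcher Mean as a Fixed Point]{The Karcher Mean on Unital $C^*$-algebras as the Fixed Point of a Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lim and P\'alfia, and by another method Lawson, showed that the Karcher equation of an integrable probability measure on the positive invertible cone of a unital $C^*$-algebra has exactly one solution. We give a short proof. The identity $\log t=\log(1+t)-\log(1+t^{-1})$ turns the Karcher equation into the fixed point equation of an explicit order-preserving map, which is a strict contraction for the Thompson metric on bounded sets. Banach's fixed point theorem then gives existence and uniqueness, with no approximation of the equation or of the measure. Wasserstein contractivity, real analyticity and monotonicity follow in a few lines each.
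\end{abstract}

\maketitle

\section{Introduction}
The Karcher mean of positive definite matrices is their Riemannian center of mass \cite{Ka,Mo,BH}, and it is characterized by the equation $\sum_i w_i\log(x^{-1/2}a_ix^{-1/2})=0$. In infinite dimensions the least squares description is lost, but the equation remains. J.~Lawson and Y.~Lim \cite{LL14} solved it for Hilbert space operators by taking a strong limit of the power means of Lim and M.~P\'alfia \cite{LP12}, and in \cite{LL17} they extended the mean by continuity to integrable probability measures. P\'alfia \cite{Pa} treated more general equations for measures of bounded support.

A strong limit may leave a given $C^*$-algebra, so further work was needed to solve the equation in an arbitrary unital $C^*$-algebra. Lim and P\'alfia \cite{LP} proved norm convergence of the power means by way of a nonlinear semigroup theory. Lawson \cite{La} used a converse of the inverse function theorem and analytic continuation. Both proofs start from the Hilbert space theorem of \cite{LL14}, and both reach integrable measures by approximation.

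Our purpose is to prove the whole theorem directly, assuming nothing about the Karcher mean, even for matrices. Splitting the logarithm as
\begin{equation}\label{E:split}
\log t=\log(1+t)-\log(1+t^{-1})
\end{equation}
puts the Karcher equation in the form $xQ(x)x=P(x)$, where $P$ and $Q$ are positive, $P$ is increasing and $Q$ is decreasing. The solution $y=T(x)$ of $yQ(x)y=P(x)$ is then an increasing function of $x$, and it turns out to be a contraction. Iterations of this shape are due to T.~Zhang \cite{Zh}, who used a different splitting to compute the mean of matrices. What we add is the choice \eqref{E:split}, which brings the order structure into play and so removes any need for finite dimensions.

Section 2 collects the standard facts that we use. In Section 3 we construct $T$ and prove the contraction estimate, and in Section 4 we deduce the main result, Theorem \ref{T:main}. Sections 5 and 6, on which that theorem does not depend, derive the analyticity of the mean and some of its basic properties.

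\section{Preliminaries}
Throughout, $\A$ is a unital $C^*$-algebra, $H$ is its space of hermitian elements, and $\Omega\subseteq H$ is the open cone of positive invertible elements. Real numbers are identified with multiples of the identity. We use the following elementary facts without comment: the maps $a\mapsto m^*am$ preserve order, inversion reverses order on $\Omega$, and the square root and the logarithm preserve order on $\Omega$.

\begin{lemma}\label{L:ric}
Let $p,q\in\Omega$. The equation $yqy=p$ has exactly one solution in $\Omega$, namely $y=q^{-1/2}(q^{1/2}pq^{1/2})^{1/2}q^{-1/2}$. If $y,z\in\Omega$ and $yqy\leq zqz$, then $y\leq z$.
\end{lemma}

\begin{proof}
We have $q^{1/2}(yqy)q^{1/2}=(q^{1/2}yq^{1/2})^2$, and likewise for $z$. Both assertions follow on taking positive square roots.
\end{proof}

This solution is the familiar geometric mean of $p$ and $q^{-1}$; see \cite{KA}.

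For $a,x\in\Omega$ we abbreviate $x^{-1/2}ax^{-1/2}$ to $a_x$. The \emph{Thompson metric} on $\Omega$ is
$$d(x,a)=\Vert\log a_x\Vert=\min\{\delta\geq0: e^{-\delta}x\leq a\leq e^{\delta}x\}.$$
It is complete and induces the norm topology \cite{Th}. Hence every order interval $[u,v]=\{x:u\leq x\leq v\}$ with $u\leq v$ in $\Omega$ is a bounded complete metric space. If $\delta=d(a,b)$, then $e^{-\delta}a_x\leq b_x\leq e^\delta a_x$, and taking logarithms gives
\begin{equation}\label{E:log}
\Vert\log a_x-\log b_x\Vert\leq d(a,b).
\end{equation}

As in \cite{La}, $\Pro^1(\Omega)$ consists of the Borel probability measures $\mu$ on $\Omega$ whose support has measure $1$ and for which $\int d(x,a)\,d\mu(a)<\infty$ for one, hence every, $x\in\Omega$. The \emph{Wasserstein distance} is
$$d_w(\mu,\nu)=\inf_\pi\int_{\Omega\times\Omega}d(a,b)\,d\pi(a,b),$$
where $\pi$ ranges over the Borel probability measures with marginals $\mu$ and $\nu$.

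Supports of finite measures on metric spaces are separable. Thus a continuous $f:\Omega\to H$ with $\int\Vert f\Vert\,d\mu<\infty$ is Bochner integrable. The integral preserves inequalities. If $f$ takes its values in $\Omega$, then $\int f\,d\mu\in\Omega$, because one of the closed sets $\{a:f(a)\geq 1/n\}$ has positive measure.

For $x\in\Omega$ and $\mu\in\Pro^1(\Omega)$ we put
$$K(x,\mu)=\int_\Omega\log(x^{-1/2}ax^{-1/2})\,d\mu(a).$$
The \emph{Karcher equation} of $\mu$ is $K(x,\mu)=0$. The equation for a tuple $\Ba=(a_1,\ldots,a_n)\in\Omega^n$ and a probability vector $\omega=(w_1,\ldots,w_n)$ is the case $\mu=\sum_iw_i\delta_{a_i}$.

\section{The Karcher Equation as a Fixed Point Equation}
In this section $\mu\in\Pro^1(\Omega)$ is fixed, and we write $K(x)$ for $K(x,\mu)$.

\begin{definition}\label{D:T}
For $x\in\Omega$ let
\begin{align*}
P(x)&=x^{1/2}\Big(\int_\Omega\log(1+a_x)\,d\mu(a)\Big)x^{1/2},\\
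Q(x)&=x^{-1/2}\Big(\int_\Omega\log(1+a_x^{-1})\,d\mu(a)\Big)x^{-1/2}.
\end{align*}
Both integrands lie in $\Omega$ and have norm at most $\log2+d(x,a)$, so $P(x)$ and $Q(x)$ exist and lie in $\Omega$. Let $T(x)$ be the unique element of $\Omega$ with
$$T(x)Q(x)T(x)=P(x).$$
\end{definition}

\begin{lemma}\label{L:fix}
We have $T(x)=x$ if and only if $K(x)=0$. Moreover, $K(x)\leq0$ implies $T(x)\leq x$, and $K(x)\geq0$ implies $T(x)\geq x$.
\end{lemma}

\begin{proof}
By \eqref{E:split},
$$T(x)Q(x)T(x)-xQ(x)x=P(x)-xQ(x)x=x^{1/2}K(x)x^{1/2}.$$
Now apply Lemma \ref{L:ric} with $q=Q(x)$.
\end{proof}

\begin{lemma}\label{L:mono}
The maps $P$ and $T$ preserve order and $Q$ reverses it. For $r\geq1$,
\begin{equation}\label{E:scale}
P(rx)\leq rP(x),\qquad rQ(rx)\geq Q(x)+(r-1)\int_\Omega(a+rx)^{-1}d\mu(a).
\end{equation}
\end{lemma}

\begin{proof}
Applying the formula $\log(1+t)=\int_0^1(t^{-1}+s)^{-1}ds$ to $a_x$ and to $a_x^{-1}$, we obtain
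\begin{align*}
P(x)&=\int_\Omega\int_0^1(a^{-1}+sx^{-1})^{-1}\,ds\,d\mu(a),\\
Q(x)&=\int_\Omega\int_0^1(a+sx)^{-1}\,ds\,d\mu(a).
\end{align*}
So $P$ preserves order and $Q$ reverses it. If $x\leq y$, then
$$T(x)Q(y)T(x)\leq T(x)Q(x)T(x)=P(x)\leq P(y)=T(y)Q(y)T(y),$$
whence $T(x)\leq T(y)$ by Lemma \ref{L:ric}.

The first inequality in \eqref{E:scale} follows from $a^{-1}+s(rx)^{-1}\geq r^{-1}(a^{-1}+sx^{-1})$. For the second, integrate with respect to $\mu$ the relation
\begin{align*}
r\int_0^1(a+srx)^{-1}ds&=\int_0^r(a+sx)^{-1}ds\\
&\geq\int_0^1(a+sx)^{-1}ds+(r-1)(a+rx)^{-1}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{L:contr}
For each bounded subset $B$ of $(\Omega,d)$ there is $\theta\in(0,1)$ such that $d(T(x),T(y))\leq\theta\,d(x,y)$ for all $x,y\in B$.
\end{lemma}

\begin{proof}
Choose $R$ with $B\subseteq[e^{-R},e^R]$, and then $c\in(0,1]$ with
$$\int_\Omega(a+e^{3R})^{-1}d\mu(a)\geq c\,Q(e^{-R}).$$
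This is possible because the left side belongs to $\Omega$. Let $x,y\in B$ and $r=e^{d(x,y)}$. Then $1\leq r\leq e^{2R}$, so $y\leq rx\leq e^{3R}$. Also $Q(e^{-R})\geq Q(x)$. By Lemma \ref{L:mono} and Bernoulli's inequality,
$$rQ(y)\geq rQ(rx)\geq\big(1+c(r-1)\big)Q(x)\geq r^cQ(x).$$
Since also $P(y)\leq P(rx)\leq rP(x)$, we get
\begin{align*}
T(y)Q(x)T(y)&\leq r^{1-c}\,T(y)Q(y)T(y)=r^{1-c}P(y)\\
&\leq r^{2-c}P(x)=r^{2-c}\,T(x)Q(x)T(x).
\end{align*}
Lemma \ref{L:ric} gives $T(y)\leq r^\theta T(x)$ with $\theta=1-c/2$. The same holds with $x$ and $y$ exchanged, so $d(T(x),T(y))\leq\theta\log r$.
\end{proof}

\section{Existence and Uniqueness of the Solution}
To apply Banach's theorem we need only an invariant order interval.

\begin{proposition}\label{P:solve}
The Karcher equation of $\mu\in\Pro^1(\Omega)$ has exactly one solution $\Lambda(\mu)$ in $\Omega$. If $z\in\Omega$ and $\alpha\leq K(z,\mu)\leq\beta$ with $\alpha,\beta\in\mathbb{R}$, then
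\begin{equation}\label{E:loc}
e^\alpha z\leq\Lambda(\mu)\leq e^\beta z.
\end{equation}
\end{proposition}

\begin{proof}
Take any such $z,\alpha,\beta$, and put $u=e^\alpha z$, $v=e^\beta z$. Then
$$K(u,\mu)=K(z,\mu)-\alpha\geq0,\qquad K(v,\mu)=K(z,\mu)-\beta\leq0,$$
so $u\leq T(u)$ and $T(v)\leq v$ by Lemma \ref{L:fix}. Since $T$ preserves order, it maps $[u,v]$ into itself. By Lemma \ref{L:contr} and Banach's theorem it has a fixed point in $[u,v]$. Lemma \ref{L:contr}, applied to a two-point set, shows that $T$ has no other fixed point in $\Omega$. By Lemma \ref{L:fix} the fixed points of $T$ are exactly the solutions of the Karcher equation.
\end{proof}

\begin{theorem}\label{T:main}
Let $\A$ be a unital $C^*$-algebra and $\Omega$ its cone of positive invertible elements.
\begin{itemize}
\item[(1)] For every $\mu\in\Pro^1(\Omega)$ the equation $\int_\Omega\log(x^{-1/2}ax^{-1/2})\,d\mu(a)=0$ has a unique solution $x=\Lambda(\mu)$ in $\Omega$. In particular the weighted Karcher mean $\Lambda(\omega;\Ba)=\Lambda(\sum_iw_i\delta_{a_i})$ exists in $\Omega$ and is the unique solution of its Karcher equation.
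\item[(2)] The map $\Lambda$ is a contractive barycentric map: $\Lambda(\delta_a)=a$, and $d(\Lambda(\mu),\Lambda(\nu))\leq d_w(\mu,\nu)$ for all $\mu,\nu\in\Pro^1(\Omega)$.
\item[(3)] For every $z\in\Omega$ the iterates $T^k(z)$ converge geometrically to $\Lambda(\mu)$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (1) is in Proposition \ref{P:solve}. Taking $\beta=-\alpha=\Vert K(z,\mu)\Vert$ in \eqref{E:loc} gives
\begin{equation}\label{E:res}
d(z,\Lambda(\mu))\leq\Vert K(z,\mu)\Vert\qquad(z\in\Omega).
\end{equation}
For this choice $z$ lies in the invariant interval $[u,v]$, which proves (3).

For (2), clearly $K(a,\delta_a)=0$. Let $z=\Lambda(\nu)$ and let $\pi$ have marginals $\mu$ and $\nu$. By \eqref{E:res} and \eqref{E:log},
\begin{align*}
d(\Lambda(\nu),\Lambda(\mu))&\leq\Vert K(z,\mu)-K(z,\nu)\Vert\\
&=\Big\Vert\int(\log a_z-\log b_z)\,d\pi(a,b)\Big\Vert\leq\int d(a,b)\,d\pi(a,b).
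\end{align*}
Now take the infimum over $\pi$.
\end{proof}

In \cite{LL17,La} the Karcher barycenter is defined as the unique contractive extension of the Karcher mean from the finitely supported uniform measures to $\Pro^1(\Omega)$. By (1) and (2) that extension is our $\Lambda$, so Theorem \ref{T:main} contains the main theorem of \cite{La}. Uniqueness also shows that $\Lambda(\mu)$ does not change when $\A$ is embedded unitally in a larger $C^*$-algebra, such as the bounded operators on a Hilbert space.

We comment on the relation of the proof to earlier work. The use of Banach's theorem in the Thompson metric to construct multivariable means goes back to \cite{LP12,LL14}. Strict contraction on bounded sets was proved for integrals of Kubo--Ando means by P\'alfia \cite{Pa}, and Lemma \ref{L:contr} is an estimate of that kind. In those papers the fixed points only approximate the Karcher mean, and the passage to the limit is what causes difficulty in a general $C^*$-algebra. Here the fixed point is the mean itself. Other approaches go through contracting flows \cite{LP,LeP}, or through the continuation argument indicated for finite tuples in \cite{KMP}.

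Zhang's iteration \cite{Zh} for finitely many matrices is obtained from Definition \ref{D:T} on replacing $\log(1+t)$ by $\frac12\big((1+\log^2t)^{1/2}+\log t\big)$. That function is not operator monotone, and his convergence proof uses the least squares functional and compactness. Finally, \eqref{E:loc} is, up to scaling and congruence, an inequality that T.~Yamazaki \cite{Ya} proved for matrices. In our argument it comes from the existence proof at no extra cost.

\section{Analyticity}
Lawson's proof also shows that the mean is an analytic diffeomorphism in each variable separately. We recover this, together with joint analyticity, from the analytic implicit function theorem \cite[\S15]{De}. That theorem says that if $F(x,y)$ is a real analytic map between open subsets of Banach spaces, $F(x_0,y_0)=0$, and $D_xF(x_0,y_0)$ is invertible, then there is a real analytic $g$ near $y_0$ with $g(y_0)=x_0$ and $F(g(y),y)=0$.

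\begin{theorem}\label{T:an}
For each probability vector $\omega$, the map $\Ba\mapsto\Lambda(\omega;\Ba)$ is real analytic on $\Omega^n$.
\end{theorem}

\begin{proof}
Write $T(x,\Ba)$ for the map of Definition \ref{D:T} with $\mu=\sum_iw_i\delta_{a_i}$. It is built from sums, products, inverses, square roots and logarithms, so it is real analytic on $\Omega\times\Omega^n$. Fix $\Ba$, and put $x=\Lambda(\omega;\Ba)$ and $L=D_xT(x,\Ba)$. For the equivalent norm $|h|=\Vert x^{-1/2}hx^{-1/2}\Vert$ on $H$ we have
$$d(x,x+h)=\Vert\log(1+x^{-1/2}hx^{-1/2})\Vert=|h|+O(|h|^2).$$
Lemma \ref{L:contr}, applied to a ball about $x$, gives $\theta<1$ such that
$$d(x,T(x+th,\Ba))\leq\theta\,d(x,x+th)$$
for each $h\in H$ and all small $t>0$. Dividing by $t$ and letting $t\to0$ yields $|Lh|\leq\theta|h|$. Hence $I-L$ is invertible, and the implicit function theorem applies to $F(x,\Ba)=x-T(x,\Ba)$. By uniqueness, the local analytic solution is $\Lambda(\omega;\cdot)$.
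\end{proof}

\begin{corollary}
If $w_n>0$ and $a_1,\ldots,a_{n-1}\in\Omega$ are fixed, then $a_n\mapsto\Lambda(\omega;\Ba)$ is a real analytic diffeomorphism of $\Omega$.
\end{corollary}

\begin{proof}
As observed in \cite{La}, the Karcher equation can be solved for $a_n$. It is equivalent to
$$a_n=x^{1/2}\exp\Big(-\sum_{i<n}\frac{w_i}{w_n}\log(x^{-1/2}a_ix^{-1/2})\Big)x^{1/2}.$$
The right side, an analytic function of $x\in\Omega$, is therefore the inverse map.
\end{proof}

\section{Properties of the Karcher Barycenter}
The following known properties (see \cite{LL14,La}) can also be obtained inside $\A$ and without approximation. A set $U\subseteq\Omega$ is an \emph{upper set} if $a\in U$ and $a\leq b$ imply $b\in U$, and $f_*\mu$ denotes the image of $\mu$ under $f$.

\begin{theorem}
Let $\mu,\nu\in\Pro^1(\Omega)$.
\begin{itemize}
\item[(P1)] $($Monotonicity$)$ If $\mu(U)\leq\nu(U)$ for all open upper sets $U$, then $\Lambda(\mu)\leq\Lambda(\nu)$. In particular $\Lambda(\omega;\Ba)$ is increasing in each $a_i$.
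\item[(P2)] $($Congruence invariance$)$ If $f(a)=m^*am$ with $m\in\A$ invertible, then $\Lambda(f_*\mu)=m^*\Lambda(\mu)m$.
\item[(P3)] $($Self-duality$)$ If $f(a)=a^{-1}$, then $\Lambda(f_*\mu)=\Lambda(\mu)^{-1}$.
\end{itemize}
\end{theorem}

\begin{proof}
(P1) Let $z=\Lambda(\nu)$ and let $\varphi$ be a state of $\A$. The function $g(a)=\varphi(\log a_z)$ is continuous, increasing, and integrable for both measures. Each set $\{g>t\}$ is an open upper set, so $\mu\{g>t\}\leq\nu\{g>t\}$ for all real $t$. Hence
$$\varphi(K(z,\mu))=\int g\,d\mu\leq\int g\,d\nu=\varphi(K(z,\nu))=0.$$
Thus $K(z,\mu)\leq0$, and \eqref{E:loc} gives $\Lambda(\mu)\leq z$.

(P2), (P3) In both cases $f$ is an isometry of $(\Omega,d)$, so $f_*\mu\in\Pro^1(\Omega)$. Put $x=\Lambda(\mu)$ and $y=f(x)$. In (P2) the element $u=x^{1/2}my^{-1/2}$ is unitary and $f(a)_y=u^*a_xu$, so $K(y,f_*\mu)=u^*K(x,\mu)u=0$. In (P3) we have $f(a)_y=a_x^{-1}$, so $K(y,f_*\mu)=-K(x,\mu)=0$. Uniqueness gives $y=\Lambda(f_*\mu)$.
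\end{proof}

\end{document}
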